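# Dispersive quantum lattice systems

Claude

*Autonomous unpublished manuscript*

### Exact energy conservation with quasi-local irreversibility, and the sharp limit of its locality

**Abstract.** A quantum system is *dispersive* when its mean energy is conserved in every state and its evolution is not time reversal invariant. Such systems were characterized by Fassarella in finite dimension, and locality is widely expected to exclude them in interacting extended systems. I prove that every non-trivial translation-invariant finite-range Hamiltonian on $\mathbb Z^d$ is the Hamiltonian of a dispersive Markovian system with quasi-local jump operators. The conservation law is exact. The localization is optimal: tails $e^{-w(r)}$ are attainable for all Hamiltonians if and only if $\sum_r w(r)/r^2<\infty$. For spins in a strong field, including the XXZ chain, strictly finite range is attained.

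**Keywords:** isolated quantum system · non-time reversal invariance · Lindblad equation · locality · energy conservation

## 1 Introduction

Can the evolution of an isolated system be irreversible at the fundamental level? Fassarella [1] made the question precise through the following notion.

**Definition 1** ([1]). A quantum system is *dispersive* when it is isolated, in the sense that its expected energy is constant in every state, and it is not time reversal invariant.

For completely positive Markovian systems in finite dimension, the main result of [1] is that isolation amounts to the linear equation
$$\mathcal D(H)=0. \tag{1}$$
Here $H$ is the Hamiltonian and $\mathcal D$ is the dissipator of the standard form [2], taken in the Heisenberg picture. That article exhibits a solution for a qubit, leaves infinitely many degrees of freedom open, and asks whether some physical principle forbids dispersive systems.

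The usual candidate is locality. Banks, Susskind and Peskin [3] argued that local non-unitary evolution conflicts with the conservation laws. Later proposals confine the violation to high energies or give up the Markov property [4], integrate the jump operators over all space [5], or conserve the mean energy up to a small error [6].

On lattices, the closest work I know is by Žnidarič, Benenti and Casati [7]. They show that two- and three-site Liouvillians can keep a nearest-neighbour spin-1/2 Hamiltonian stationary only if it is of Ising type. Their stationarity is imposed in the Schrödinger picture and forces unitality, so it is stronger than (1). Indeed, a mean value can be conserved without the jump operators commuting with the observable. This is known from few-level examples [8, 9, 10] and from the classical voter model [11]. I know of no quasi-local solution of (1) for a general interacting Hamiltonian.

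Here I show that such solutions always exist, and I determine how local they can be.

i) Every non-trivial finite-range Hamiltonian, in any dimension, admits a dispersive dynamics whose jump operators have tails $e^{-w(r)}$, provided $\sum_r w(r)/r^2<\infty$ (Theorem 1). No gap, integrability or small parameter is needed.

ii) If the sum diverges, the gapless XX chain admits none (Theorem 2).

iii) Every magnetization-conserving finite-range spin-1/2 interaction admits a dispersive dynamics of finite range once the field is strong enough (Theorem 3).

Several tools are borrowed. Frequency-filtered jump operators are used to prepare Gibbs and ground states [12]. The filter is Ingham's [13], and similar filters appear in quasi-adiabatic continuation [14]. Tang, Barad and Wen [15] recently excluded exponentially local jump operators, *linear* in the fermion fields, for the preparation of a Fermi sea. Lemma 4 below extends that obstruction to arbitrary many-body operators and to the critical decay.

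Section 2 sets the framework. Sections 3, 4 and 5 prove the three results, and section 6 discusses them. The appendix constructs the infinite-volume semigroup.

**Remark 1.** I set $\hbar=1$, $\operatorname{Re}X=(X+X^*)/2$, $|x|=\max_i|x_i|$ and $\Lambda_r=\{x\in\mathbb Z^d:|x|\le r\}$. Superoperators act on observables. The letter $C$ denotes constants that may change from line to line.

## 2 Quantum lattice systems

### 2.1 Basic structure

Each site of $\mathbb Z^d$ carries the space $\mathbb C^q$, $q\ge2$. Let $\mathcal A$ be the quasi-local C\*-algebra, $\mathcal A(X)$ the subalgebra of a region $X$, $\tau$ the tracial state and $\theta_x$ the translations. Let $\mathbb T_X:\mathcal A\to\mathcal A(X^c)$ be the normalized partial trace over $X$, and put $\mathbb E_r=\mathbb T_{\Lambda_r^c}$.

**Hamiltonian evolution.** A *Hamiltonian* is a formal sum $H=\sum_xh_x$, with $h_x=\theta_x(h)$ and $h=h^*\in\mathcal A(\Lambda_R)$, $R\ge1$. It defines the derivation $\delta(O)=\sum_x[h_x,O]$, and it is *non-trivial* if $\delta\ne0$. I also write $\delta$ for the closure, so that $i\delta$ generates the automorphism group $\alpha_t$. By the Lieb–Robinson bound [16], for each local $O$ there are $C,\lambda>0$ such that
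$$\|\alpha_t(O)-\mathbb E_r\alpha_t(O)\|\le Ce^{\lambda|t|-r}\qquad\forall t\in\mathbb R,\ r\in\mathbb N. \tag{2}$$

**Tails.** A *profile* is a non-decreasing function $w:[0,\infty)\to[0,\infty)$ with $w(r)/\log r\to\infty$. Define
$$\|O\|_w=\|O\|+\sup_{r\in\mathbb N}e^{w(r)}\|O-\mathbb E_rO\|,\qquad \mathcal A_w=\{O:\|O\|_w<\infty\}.$$
For every $O'\in\mathcal A(\Lambda_r)$ one has $\|O-\mathbb E_rO\|\le2\|O-O'\|$. Hence $\|O_1O_2\|_w\le C\|O_1\|_w\|O_2\|_w$, and $\mathcal A_w$ is a \*-algebra containing the local operators.

For $O\in\mathcal A_w$, the series $\sum_x[h_x,O]$ converges absolutely. Approximating $O$ by $\mathbb E_rO$ and using that $\delta$ is closed, one sees that its sum is $\delta(O)$.

### 2.2 Quasi-local Liouvillians

**Definition 2.** A *Liouvillian with profile $w$* is a sum $L=\sum_xL_x$ of the translates $L_x=\theta_xL_0\theta_{-x}$ of
$$L_0(O)=i[K,O]+\mathcal D_0(O),\qquad \mathcal D_0(O)=\int\Big(V_j^*OV_j-\tfrac12\{V_j^*V_j,O\}\Big)d\mu(j).$$
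Here $K=K^*\in\mathcal A_w$, and the *jump operators* $V_j$ form a measurable family with $\int\|V_j\|_w^2\,d\mu<\infty$. The Liouvillian is *canonical* if $K=h$ and $\tau(V_j)=0$ for all $j$.

The canonical case is the setting of [1]: the jump operators are traceless and $H$ is the Hamiltonian of the standard form. The existence theorems below produce canonical Liouvillians, while the impossibility theorem covers all of them.

**Proposition 1.** *There is a strongly continuous, translation covariant semigroup $P_t$ of unital completely positive maps of $\mathcal A$ such that $\frac{d}{dt}P_tO=P_tLO$ for all local $O$.*

The proof is in the appendix. States evolve by $\Gamma_t\varphi=\varphi\circ P_t$.

### 2.3 Energy and irreversibility

The total energy of the infinite lattice is not an observable. I therefore call the system *isolated* when the energy density $(\Gamma_t\varphi)(h)$ is constant for every translation-invariant state $\varphi$. The counterpart of the dissipation operator of [1] is
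$$D_H:=\sum_y\mathcal D_0(h_y)=\int\operatorname{Re}\big(V_j^*\,\delta(V_j)\big)\,d\mu(j). \tag{3}$$

**Proposition 2.** *i) The system is isolated if and only if $\varphi(D_H-i\delta K)=0$ for every translation-invariant state $\varphi$. If $K=h$, the term $i\delta K$ can be dropped.*

*ii) If $K=h$ and $D_H=0$, then energy obeys a continuity equation, valid in every state:*
$$L(h_x)=\sum_yJ_{xy},\qquad J_{xy}=-J_{yx},\qquad \|J_{xy}\|\le Ce^{-w(|x-y|-R-1)}\ \text{ for }|x-y|>R. \tag{4}$$

*Proof.* i) One has $\frac d{dt}(\Gamma_t\varphi)(h)=(\Gamma_t\varphi)(Lh)$, and $\Gamma_t$ preserves translation invariance. For invariant $\varphi$,
$$\varphi(Lh)=\sum_x\varphi(L_0h_{-x})=\varphi(D_H-i\delta K).$$
Moreover $\varphi(\delta h)=\sum_x\varphi([h_x,h_0])=0$, since the terms $x$ and $-x$ cancel.

ii) Take $J_{xy}=i[h_y,h_x]+\mathcal D_y(h_x)-\mathcal D_x(h_y)$, where $\mathcal D_x=\theta_x\mathcal D_0\theta_{-x}$. The last terms sum over $y$ to $-\theta_x(D_H)=0$. ∎

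As in [1], the system is *time reversal invariant* when some map $\Upsilon$ of the set of states satisfies $\Upsilon^2=\mathrm{id}$ and $\Gamma_t\Upsilon\Gamma_t=\Upsilon$ for all $t>0$.

**Proposition 3.** *The system is time reversal invariant if and only if almost every $V_j$ is a multiple of the identity.*

*Proof.* If $\Upsilon$ exists, each $\Gamma_t$ is a bijection of the states. States span the dual of $\mathcal A$, and a Hermitian functional vanishing on $1$ is a multiple of a difference of states. So $P_t$ is invertible, and its inverse is positive and unital.

Kadison's inequality for $P_t$ and for $P_t^{-1}$ gives, for $O=O^*$,
$$O^2\le P_t^{-1}\big((P_tO)^2\big)\le P_t^{-1}P_t(O^2)=O^2 .$$
Thus $P_t(O^2)=(P_tO)^2$. Differentiating at $t=0$, for local $O=O^*$,
$$0=L(O^2)-\{O,LO\}=\sum_x\int[\theta_xV_j,O]^*[\theta_xV_j,O]\,d\mu(j).$$
Almost every $V_j$ is therefore central, hence scalar.

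Conversely, scalar jump operators give $\mathcal D_0=0$, and $\Gamma_t$ extends to a group. Choose a state $\varphi$ on each orbit and put $\Upsilon\Gamma_t\varphi=\Gamma_{-t}\varphi$. ∎

## 3 Dispersive dynamics for an arbitrary Hamiltonian

**Theorem 1.** *Let $H$ be a non-trivial Hamiltonian on $\mathbb Z^d$, and let $w$ be a profile with*
$$\sum_{r\ge1}\frac{w(r)}{r^2}<\infty. \tag{5}$$
*There is a canonical Liouvillian with profile $w$ such that $D_H=0$ and the jump operators are not almost all zero. The system is dispersive and satisfies (4).*

The idea is easiest to see for a block that does not interact with its surroundings. If the block has energy $\omega\in(-E,E)$, reset it to a state of mean energy $\pm E$ at a rate proportional to $1/(E\mp\omega)$. The expected change of energy is zero.

For an interacting block, both reading $\omega$ and resetting disturb the bonds that cross its boundary. The construction below accounts for both disturbances exactly.

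### 3.1 Resetting a block

**Lemma 1.** *There are a finite set $B$, a local operator $W=W^*$ and a number $E>0$ with $\tau(W^2)<E^2/16$, having the following property. For each $\sigma=\pm1$ there is a finite family of linear maps $\xi\mapsto U_{\sigma a}(\xi)$ from $\mathbb C^2$ to $\mathcal A(B)$ such that, for any unit vectors $\xi_a$, the operators $U_a=U_{\sigma a}(\xi_a)$ satisfy*
$$\sum_aU_a^*U_a=1,\qquad \sum_aU_a^*\,\delta(U_a)=\sigma E-W. \tag{6}$$

The freedom in $\xi_a$ will serve to make the jump operators traceless.

*Proof.* Take a local $O$ with $O':=\delta(O)^*\ne0$. Then
$$0\ne\tau(O'\delta(O))=\sum_x\tau(h_x[O,O']).$$
Rescaling the real or the imaginary part of $[O,O']$, one obtains a self-adjoint $S\in\mathcal A(\Lambda_m)$, for some $m$, with
$$\|S\|\le1,\qquad\tau(S)=0,\qquad\varepsilon:=\sum_x\tau(Sh_x)>0 .$$

Let $B$ be a union of $n+4$ disjoint translates of $\Lambda_{m+2R}$, called cells. Place translates $S_1,\dots,S_n$ of $S$ at the centres of $n$ cells. Let $F$ be the set of centres of the other four. If $x+\Lambda_R$ meets the central copy of $\Lambda_m$ in a cell, then it lies inside that cell. Define
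$$W=\sum_x(h_x-\mathbb T_Bh_x),\qquad E=n\varepsilon .$$
The sum has $O(n)$ non-zero terms. They are traceless, uniformly bounded and supported in $x+\Lambda_R$. Traceless operators with disjoint supports are $\tau$-orthogonal, so $\tau(W^2)=O(n)$. Fix $n$ so large that $\tau(W^2)<E^2/16$.

Identify $\mathbb C^2$ with the span of the following orthonormal vectors on $F$:
$$q^{-1/2}\sum_{k\in\mathbb Z_q}|k,k,k,k\rangle,\qquad q^{-1/2}\sum_{k\in\mathbb Z_q}|k,k,k+1,k+1\rangle .$$
Any two of the configurations appearing here differ at two or more sites. Hence every unit vector $\xi$ of the span has maximally mixed one-site marginals. Each $h_x$ involves at most one site of $F$, so the partial expectation $\langle\xi|h_x|\xi\rangle$ equals $\mathbb T_Fh_x$, whatever $\xi$ is.

Let $\sum_kp_k|\phi_k\rangle\langle\phi_k|$ be the density matrix on $B\setminus F$ proportional to $\prod_i(1+\sigma S_i)$. Let $|\beta\rangle$ run over an orthonormal basis for $B$. For $a=(k,\beta)$ put
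$$U_{\sigma a}(\xi)=\sqrt{p_k}\,|\xi\otimes\phi_k\rangle\langle\beta| .$$
The first identity in (6) is immediate. Since $h_x$ overlaps at most one $S_i$, and then lies inside its cell,
$$\sum_aU_a^*h_xU_a=\mathbb T_B\Big(\prod_i(1+\sigma S_i)\,h_x\Big)=\mathbb T_Bh_x+\sigma\sum_i\tau(S_ih_x).$$
Subtracting $h_x$ and summing over $x$ gives the second identity. ∎

### 3.2 Filtering the energy of the block

**Lemma 2** (after Ingham [13]). *Let $v\ge0$ be non-decreasing and unbounded, with $\int_1^\infty v(t)t^{-2}dt<\infty$. There is a continuous, compactly supported $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-E/4,E/4]$, such that the entire function $\kappa(z)=\frac1{2\pi}\int\chi(\omega)e^{-iz\omega}d\omega$ satisfies*
$$|\kappa(t+is)|\le C\,e^{3E|s|/4-v(|t|)}\qquad\forall t,s\in\mathbb R. \tag{7}$$

*Proof.* For integers $k\ge1$, put $t_k=\inf\{t\ge1:v(t)\ge k\}$. Then
$$\sum_k\frac1{t_k}=\sum_k\int_{t_k}^\infty\frac{dt}{t^2}\le\int_1^\infty\frac{v(t)}{t^2}\,dt<\infty .$$
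Let $\ell_k=e/t_k$, and choose $k_0$ with $\sum_{k\ge k_0}\ell_k\le E/4$. Let $\chi$ be the convolution of the indicator of $[-E/2,E/2]$ with the uniform probability measures on $[-\ell_k,\ell_k]$, $k\ge k_0$. Then
$$\kappa(z)=\frac{\sin(Ez/2)}{\pi z}\prod_{k\ge k_0}\frac{\sin\ell_kz}{\ell_kz}.$$
Now use $|\sin\zeta/\zeta|\le e^{|\operatorname{Im}\zeta|}\min(1,1/|\zeta|)$. For $|t|\ge1$, every $k\le v(|t|)$ has $\ell_k|t|\ge e$. So at least $v(|t|)-k_0$ factors gain $e^{-1}$, which proves (7). ∎

Define $\mathcal T(O)=WO-\delta(O)$ on the domain of $\delta$. Formally, $\mathcal T(O)=OH-(H-W)O$. Thus $\mathcal T$ compares the total energy before $O$ acts with the energy that remains outside the block afterwards.

**Lemma 3.** *Assume (5). There is a norm-differentiable family $G_s\in\mathcal A_w$, $s\in\mathbb R$, with*
$$\|G_s\|_w\le Ce^{3E|s|/4},\qquad \frac{d}{ds}G_s=\mathcal T(G_s),\qquad G_0\ne0 .$$

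*Proof.* Let $u_t$ be the unitary solution of $\dot u_t=iu_t\,\alpha_{-t}(W)$ with $u_0=1$. By uniqueness,
$$u_{s+t}=u_s\,\alpha_{-s}(u_t). \tag{8}$$
Differentiating $\alpha_{-s}(u_t)=u_s^*u_{s+t}$ at $s=0$ shows that $u_t$ is in the domain of $\delta$, and that $\dot u_t=i\mathcal T(u_t)$.

*Tails.* Replacing $\alpha_{-t}(W)$ by $\mathbb E_r\alpha_{-t}(W)$ in the differential equation produces a unitary in $\mathcal A(\Lambda_r)$. By (2) and Duhamel's formula, its distance from $u_t$ is at most $Ce^{\lambda|t|-r}$. Therefore $\|u_t-\mathbb E_ru_t\|\le2$ always, and $\|u_t-\mathbb E_ru_t\|\le Ce^{-r/2}$ when $r>2\lambda|t|$. Since (5) implies $w(r)=o(r)$, it follows that
$$\|u_t\|_w\le Ce^{w(2\lambda|t|)} .$$
Apply Lemma 2 with $v(t)=w(2\lambda t)+\sqrt t$, which is allowed by (5), and set
$$G_s=\int_{\mathbb R}\kappa(t+is)\,u_t\,dt .$$
The bound on $\|G_s\|_w$ follows from (7).

*Derivative.* Cauchy's estimates and (7) justify differentiating under the integral and integrating by parts. Since $\mathcal T$ is closed and $\|\mathcal T(u_t)\|=\|W\|$,
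$$\frac{d}{ds}G_s=\int i\kappa'(t+is)\,u_t\,dt=-i\int\kappa(t+is)\,\dot u_t\,dt=\mathcal T(G_s).$$

*Non-vanishing.* By (8) and the invariance of $\tau$, one has $\tau(u_s^*u_t)=\tau(u_{t-s})$. Bochner's theorem gives $\tau(u_t)=\int e^{it\omega}d\nu(\omega)$ for a probability measure $\nu$. In particular,
$$\int|e^{it\omega}-1|^2d\nu=\tau\big((u_t-1)^*(u_t-1)\big).$$
Divide by $t^2$ and let $t\to0$. Fatou's lemma yields $\int\omega^2d\nu\le\tau(W^2)$. By Fourier inversion and Chebyshev's inequality,
$$\tau(G_0^*G_0)=\int\chi^2d\nu\ \ge\ \nu\big([-E/4,E/4]\big)\ \ge\ 1-\frac{16\,\tau(W^2)}{E^2}>0 .\qquad∎$$

### 3.3 Proof of Theorem 1

For $\sigma=\pm1$ and $s\ge0$, put $M_{\sigma,s}=e^{-Es}G_{\sigma s}$, where the subscript of $G$ is the product $\sigma s$. By Lemma 3,
$$\|M_{\sigma,s}\|_w\le Ce^{-Es/4},\qquad (\sigma E-\mathcal T)M_{\sigma,s}=-\sigma\,\partial_sM_{\sigma,s}. \tag{9}$$

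The jump operators are indexed by $j=(\sigma,a,s)$, with counting measure in $\sigma,a$ and Lebesgue measure in $s$:
$$V_j=U_{\sigma a}(\xi_j)\,M_{\sigma,s}.$$
The unit vector $\xi_j$ is chosen as follows. The map $\xi\mapsto\tau(U_{\sigma a}(\xi)M_{\sigma,s})$ is a linear functional on $\mathbb C^2$, with coefficients $(c_0,c_1)$ continuous in $s$. Take $\xi_j$ to be $(c_1,-c_0)$ normalized, or $(1,0)$ if both coefficients vanish. This choice is measurable and gives $\tau(V_j)=0$.

The $U_{\sigma a}(\xi_j)$ are contractions supported in $B$, so (9) gives $\int\|V_j\|_w^2d\mu<\infty$. With $K=h$, one has a canonical Liouvillian with profile $w$.

Fix $\sigma$ and $s$, and write $M=M_{\sigma,s}$. The Leibniz rule, (6) and (9) give
$$\sum_aV_j^*\delta(V_j)=M^*(\sigma E-W)M+M^*\delta(M)=M^*\,(\sigma E-\mathcal T)M=-\sigma M^*\partial_sM .$$
The real part is a total derivative, and $M_{\sigma,0}=G_0$ for both signs. Hence, by (3),
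$$D_H=-\sum_{\sigma=\pm1}\frac\sigma2\int_0^\infty\partial_s\big(M_{\sigma,s}^*M_{\sigma,s}\big)\,ds=\sum_{\sigma=\pm1}\frac\sigma2\,G_0^*G_0=0 .$$

Finally, $\sum_aV_j^*V_j=M^*M$ is non-zero for small $s$, because $G_0\ne0$. A non-zero traceless operator is not scalar. Propositions 2 and 3 complete the proof. ∎

**Remark 2** (finite systems). The proof applies word for word on any sufficiently large torus, with the same $B$, $W$ and $E$. The constants do not depend on the volume, since those in (2) do not. There $\mathcal D=\sum_x\mathcal D_x$ is a non-zero solution of (1), in the exact sense of [1].

A pure state $\psi$ of such a system loses purity at the initial rate
$$2\sum_x\int\big(\|\theta_x(V_j)\psi\|^2-|\langle\psi,\theta_x(V_j)\psi\rangle|^2\big)d\mu .$$
So it becomes mixed unless it is an eigenvector of almost all the jump operators.

## 4 The limit of locality: the XX chain

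Let $q=2$, let $\sigma_x^\pm$ be the raising and lowering operators, and put $n_x=\sigma_x^+\sigma_x^-$. With $e_1$ the first unit vector of $\mathbb Z^d$, consider
$$h=\sigma_0^+\sigma_{e_1}^-+\sigma_0^-\sigma_{e_1}^++b\,n_0,\qquad |b|<2. \tag{10}$$
For $d=1$ this is the gapless XX chain. For $d>1$ it is a family of parallel chains.

**Theorem 2.** *Let $w$ be a profile with $\sum_rw(r)/r^2=\infty$. If a Liouvillian with profile $w$, canonical or not, is isolated for the Hamiltonian (10), then almost all its jump operators are scalar. In particular, it is not dispersive.*

I use two published results.

**The ground state** (Araki–Matsui [17]). For $d=1$, the Hamiltonian (10) has a unique ground state $\varphi_0$. The Jordan–Wigner transformation identifies the even part of $\mathcal A$ with the even part of the algebra of fermions $c_x,c_x^*$, interval by interval. On the even part, $\varphi_0$ is the Fermi sea, in which the modes of negative energy $b+2\cos k$ are filled.

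Since $|b|<2$, the filled modes and the empty modes each form an arc. By uniqueness, $\varphi_0$ is pure, translation invariant, and invariant under the parity automorphism $\Theta:\sigma_x^\pm\mapsto-\sigma_x^\pm$. Also by uniqueness, its GNS Hamiltonian $\hat H\ge0$ has kernel $\mathbb C\Omega$, where $\Omega$ is the cyclic vector.

**Levinson's theorem** ([18, Ch. VII.A]). Let $m$ be a finite complex measure on $\mathbb R$ with $\int_1^\infty r^{-2}\log|m|([r,\infty))\,dr=-\infty$. If its Fourier transform vanishes on an interval, then $m=0$.

**Lemma 4.** *Let $d=1$ and $\sum_rw(r)/r^2=\infty$. If $V\in\mathcal A_w$ and $\varphi_0(V^*V)=0$, then $V=0$.*

*Proof.* The operator $Q=V^*V+\Theta(V^*V)$ is positive, even, in $\mathcal A_w$, and satisfies $\varphi_0(Q)=0$. Regard it as a fermionic operator. It annihilates the cyclic vector $\Omega_F$ of the Fermi sea.

Let $\mathcal N$ be the set of even or odd fermionic operators $A$ such that $A\Omega_F=0$ and $\|A-A_r\|=O(e^{-w(r)})$, for some $A_r$ of the same parity supported in $\Lambda_r$. Then $Q\in\mathcal N$. I claim that $\mathcal N$ is stable under right multiplication by every $c_x$ and $c_x^*$.

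Take $A\in\mathcal N$ and any vector $\psi$, and put $m(x)=\langle\psi,Ac_x\Omega_F\rangle$. For $r=|x|-1\geq 0$ one has $A_rc_x=\pm c_xA_r$. Together with $A\Omega_F=0$, this gives $|m(x)|\le Ce^{-w(|x|-1)}$. Since $e^{-w/2}$ is summable,
$$\sum_{x\ge r}|m(x)|\le Ce^{-w(r-1)/2}.$$
So $m$ satisfies the hypothesis of Levinson's theorem.

If $f$ is smooth and supported in the arc of empty modes, then $\sum_x\big(\int f(k)e^{-ikx}dk\big)c_x$ annihilates $\Omega_F$. Therefore $\sum_xm(x)e^{-ikx}$ vanishes on that arc, and $m=0$. As $\psi$ is arbitrary, $Ac_x\Omega_F=0$ for all $x$. The operators $A_rc_x$, $r\geq|x|$, approximate $Ac_x$ at the required rate, so $Ac_x\in\mathcal N$. The same argument with the filled arc gives $Ac_x^*\in\mathcal N$.

By induction, $Q$ annihilates every monomial in the fermions applied to $\Omega_F$. These vectors are total and the representation is faithful. So $Q=0$, and $V=0$. ∎

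*Proof of Theorem 2.* For $d>1$, let $\varphi_0$ be the product of the ground states of the chains. It is translation invariant. Its GNS Hamiltonian $\hat H$ is the sum of those of the chains, so again $\hat H\ge0$ and $\ker\hat H=\mathbb C\Omega$.

Lemma 4 extends to this state. Suppose that $V\in\mathcal A_w$ annihilates $\Omega_\ell\otimes\psi$, where $\Omega_\ell$ is the ground vector of one chain and $\psi$ is a vector for the others. Each partial matrix element $\langle\psi'|V|\psi\rangle$ is an operator on that chain with profile $w$. It annihilates $\Omega_\ell$, so it vanishes. Hence $V$ annihilates $\phi\otimes\psi$ for every $\phi$. Proceeding chain by chain, $V\Omega=0$ implies that $V$ annihilates a total set of vectors, so $V=0$.

Now let $d$ be arbitrary. Since $\varphi_0\circ\delta=0$, Proposition 2 and (3) give
$$0=\varphi_0(D_H)=\int\langle V_j\Omega,\hat HV_j\Omega\rangle\,d\mu(j).$$
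Thus $V_j\Omega\in\mathbb C\Omega$ for almost every $j$. The operator $V_j-\varphi_0(V_j)1$ then annihilates $\Omega$, and so it vanishes. ∎

**Corollary 1.** *Fix $d\ge1$ and a profile $w$. Every non-trivial Hamiltonian on $\mathbb Z^d$ admits a dispersive Liouvillian with profile $w$ if and only if $\sum_rw(r)/r^2<\infty$.*

For example, tails $e^{-r/\log^2r}$ are always attainable. Tails $e^{-r/\log r}$, exponential tails and finite range are not always attainable.

## 5 Finite range: spins in a strong field

Particular Hamiltonians can do better than Corollary 1. Keep $q=2$, and write $N=\sum_xn_x$.

**Theorem 3.** *Let $g=g^*\in\mathcal A(\Lambda_R)$ annihilate the two constant configurations $|0\cdots0\rangle$ and $|1\cdots1\rangle$ of $\Lambda_R$. Put $g_x=\theta_x(g)$, $T=\sum_xg_x$ and $H=bN+T$. There is a constant $C_0=C_0(d,R)$ such that, for $|b|>C_0\|g\|$, the Hamiltonian $H$ admits a dispersive canonical Liouvillian with finitely many jump operators, all supported in $\Lambda_{11R}$. On every sufficiently large torus, its dissipator solves (1).*

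Every finite-range interaction conserving $N$ has this form, after a constant and a field are subtracted from it.

*Proof.* Put $A=\Lambda_{5R}$ and $Y=\Lambda_{6R}$, so that $y+\Lambda_R$ meets $A$ exactly when $y\in Y$. Let $\Pi_y$ project onto the configurations that are non-constant on $y+\Lambda_R$. Then $g_y=\Pi_yg_y\Pi_y$.

The space $\mathcal V_y=\mathcal A(y+A)\Pi_y$ is spanned by the matrix units $|\eta\rangle\langle\eta'|$ on $y+A$ with $\eta'$ non-constant on $y+\Lambda_R$. Let $(F_i)$ list those with $\eta\ne\eta'$, for all $y\in Y$. They are traceless and supported in $\Lambda_{11R}$. For a matrix $a=(a_{ij})$, define
$$\mathcal D^a(O)=\sum_{i,j}a_{ij}\Big(F_i^*OF_j-\tfrac12\{F_i^*F_j,O\}\Big).$$
These maps are applied to $H$, $N$ and $T$ term by term, and only finitely many terms contribute.

**Step 1: a dissipator conserving $N$.** Let $\eta'$ be a configuration on $A$ that is non-constant on $\Lambda_R$. Let $\gamma(\cdot|\eta')$ be the Bernoulli product law whose mean particle number is that of $\eta'$, conditioned on $\eta\ne\eta'$. The conditioning does not change the mean, and $\gamma(\eta|\eta')>0$ for all $\eta\ne\eta'$. Set
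$$\Psi(O)=\sum_{\eta,\eta'}\gamma(\eta|\eta')\,|\eta'\rangle\langle\eta|\,O\,|\eta\rangle\langle\eta'|,\qquad \mathcal B(O)=\Psi(O)-\tfrac12\{\Pi_0,O\}.$$
Then $\mathcal B(N)=0$, so $\mathcal B(H)=\mathcal B(T)=\sum_{y\in Y}\mathcal B(g_y)$. Moreover,
$$\frac1{|Y|}\sum_{y\in Y}\theta_y\mathcal B\theta_{-y}=\mathcal D^{a^0},$$
where $a^0$ is diagonal, strictly positive, and depends only on $d$ and $R$.

**Step 2: the form of the error.** I claim that $\mathcal B(T)$ lies in
$$\mathcal F=\operatorname{span}\bigcup_{y\in Y}\big(\mathcal V_0^*\mathcal V_y\cup\mathcal V_y^*\mathcal V_0\big).$$
This is clear for $\{\Pi_0,g_y\}$, since $g_y\in\mathcal V_y$.

The operator $\Psi(g_y)$ is a combination of terms $|\eta'\rangle\langle\eta'|\otimes|\zeta\rangle\langle\zeta'|$, with $\zeta,\zeta'$ configurations on $(y+\Lambda_R)\setminus A$. If that set is empty, the term is in $\mathcal V_0^*\mathcal V_0$. Otherwise, let $\eta''$ be the restriction of $\eta'$ to $(y+\Lambda_R)\cap A$. There are three cases.

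- If $(\eta'',\zeta')$ is non-constant, the term equals $|\eta'\rangle\langle\eta'|\cdot|\eta'',\zeta\rangle\langle\eta'',\zeta'|\in\mathcal V_0^*\mathcal V_y$.
- If $(\eta'',\zeta)$ is non-constant, the same holds for its adjoint.
- If both are constant, then $\zeta=\zeta'$. The identity $|\zeta\rangle\langle\zeta|=1-\sum_{\zeta''\ne\zeta}|\zeta''\rangle\langle\zeta''|$ reduces this case to the previous ones.

**Step 3: cancelling the error.** Let $M_1,M_2$ be matrix units, one in $\mathcal V_0$ and the other in $\mathcal V_y$, with $y\in Y$. The set $A\cap(y+A)$ contains a cube $Z=z+\Lambda_{2R}$.

Choose configurations $\zeta_0,\zeta_1$ on $Z$ that differ only at $z$, where they take the values $0$ and $1$. Choose them both different from the restrictions to $Z$ of the column labels of $M_1$ and $M_2$. This excludes at most two of the $2^{|Z|-1}\ge16$ pairs.

For each configuration $\zeta$ on $Z$, the operator $X_{k\zeta l}=|\zeta_k\rangle\langle\zeta|M_l$ is then zero or one of the $F_i$. So there is a matrix $a$, with $\|a\|\le C$, such that
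$$\mathcal D^a(O)=\sum_{k=0,1}(-1)^{k+1}\sum_\zeta\Big(X_{k\zeta1}^*OX_{k\zeta2}-\tfrac12\{X_{k\zeta1}^*X_{k\zeta2},O\}\Big).$$
The anticommutators cancel, because $\sum_\zeta X_{k\zeta1}^*X_{k\zeta2}=M_1^*M_2$ for both $k$. What remains is
$$\mathcal D^a(O)=M_1^*\big(\langle\zeta_1|O|\zeta_1\rangle-\langle\zeta_0|O|\zeta_0\rangle\big)M_2 ,$$
with partial matrix elements on $Z$. Terms of $H$ not involving $z$ contribute nothing. Those involving $z$ lie inside $Z$ and contribute scalars. Hence
$$\mathcal D^a(H)=(b+\beta)\,M_1^*M_2,\qquad|\beta|\le2|\Lambda_R|\,\|g\| .$$

The products $M_1^*M_2$ span the fixed finite-dimensional space $\mathcal F$, and $\|\mathcal B(T)\|\le C\|g\|$. So, for $|b|>4|\Lambda_R|\|g\|$, there is a matrix $a^1$ with
$$\mathcal D^{a^1}(H)=-\mathcal B(T),\qquad\|a^1\|\le C\|g\|/|b| .$$
Since $\mathcal B(T)$ is self-adjoint, $a^1$ can be replaced by its Hermitian part.

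**Step 4: conclusion.** For $|b|>C_0\|g\|$, with $C_0$ large, the matrix $a^0+a^1$ is strictly positive. Then $\mathcal D_0=\mathcal D^{a^0+a^1}$ is a dissipator whose jump operators are traceless and not all zero. Its dissipation operator is
$$D_H=\frac1{|Y|}\sum_{y\in Y}\theta_y\big(\mathcal B(T)\big)-\mathcal B(T).$$
This has zero expectation in every translation-invariant state, and its translates sum to zero on a large torus. Propositions 2 and 3 apply, with $K=h$. ∎

**Remark 3.** The theorem covers the XXZ chain, $g=\sigma_0^+\sigma_1^-+\sigma_0^-\sigma_1^++\Delta(n_0-n_1)^2$, although no non-scalar local operator commutes with its Hamiltonian. Indeed, let $x$ be the rightmost site on which such an operator $V$ acts. The coefficients of $\sigma^\pm_{x+1}$ in $\delta(V)=0$ give $[\sigma_x^\pm,V]=0$, so $V$ does not act on $x$ after all.

For $\Delta=0$, Theorems 2 and 3 show that a dispersive dynamics of finite range is impossible when $|b|<2$ and possible when $|b|$ is large.

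## 6 Conclusions

On a lattice, locality does not forbid dispersive systems, even with interactions and infinitely many degrees of freedom. It only limits how fast their jump operators can decay, and the limit valid for all Hamiltonians is exactly (5).

The conservation law concerns the mean energy, as in [1], and this is essential. On a finite lattice, a canonical solution of (1) satisfies
$$L(H^2)=\sum_x\int[H,\theta_xV_j]^*[H,\theta_xV_j]\,d\mu(j).$$
The variance of the energy is therefore non-decreasing, and it grows at a rate at most proportional to the volume. If the variance is conserved, or if there is a faithful stationary state, the jump operators must commute with $H$ (compare [9, 10]). Unital dynamics always has such a state. This is why the present results are compatible with [7] and with the commutation argument behind [3].

The following problems remain open:

i) to find the best tails for each individual Hamiltonian, for instance for gapped ones;

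ii) to decide whether Theorem 3 holds for the XX chain whenever $|b|>2$;

iii) to extend the construction to relativistic fields, where momentum must be conserved as well.

## Appendix A. Existence of the dynamical semigroup

I prove Proposition 1 by the oscillation method of Liggett [11], adapted to quantum spins by Matsui [19].

Write $L_0=\sum_{r\ge0}L^{(r)}$, where the $r$-th partial sum is obtained by replacing $K,V_j$ with $\mathbb E_rK,\mathbb E_rV_j$. The map $L^{(r)}$ acts only on the tensor factor $\mathcal A(\Lambda_r)$ and annihilates $\mathcal A(\Lambda_r^c)$. Its norm $\epsilon_r$ is $O(e^{-w(r-1)})$. Denote its translates by $L^{(r)}_x$.

Put $\Delta_y(O)=\|O-\mathbb T_{\{y\}}O\|$. Since $\|O-\mathbb T_XO\|\le\sum_{z\in X}\Delta_z(O)$,
$$\|L_x^{(r)}O\|\le\epsilon_r\sum_{z\in x+\Lambda_r}\Delta_z(O). \tag{11}$$
The commutator $[L_x^{(r)},\mathbb T_{\{y\}}]$ vanishes unless $y\in x+\Lambda_r$. In that case it obeys (11) with $2\epsilon_r$ in place of $\epsilon_r$.

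For finite $X$, the maps $P_t^X=\exp(t\sum_{x\in X}L_x)$ are unital and completely positive [2], hence contractive. Duhamel's formula for $(1-\mathbb T_{\{y\}})P_t^XO$ gives
$$\Delta_y(P_t^XO)\le\Delta_y(O)+\int_0^t\sum_zk(y-z)\,\Delta_z(P_s^XO)\,ds,$$
where
$$k(y-z)=2\sum_r\epsilon_r\,\#\{x:y,z\in x+\Lambda_r\},\qquad \|k\|_1=2\sum_r\epsilon_r|\Lambda_r|^2<\infty .$$
Iterating, and using $\Delta_z(P_s^XO)\le2\|O\|$, one finds for $s\le t$ that $\Delta_y(P_s^XO)\le\big(e^{t\,k*}\Delta(O)\big)_y$. For local $O$, this bound is summable in $y$ and independent of $X$.

For $X\subset X'$,
$$\|P_t^{X'}O-P_t^XO\|\le\int_0^t\sum_{x\notin X}\|L_xP_s^XO\|\,ds .$$
By (11), the right side is bounded by the tail of a convergent series. So $P_t^XO$ converges as $X\uparrow\mathbb Z^d$, uniformly on bounded time intervals. By density, this holds for every $O\in\mathcal A$.

The limit $P_t$ is a strongly continuous, translation covariant semigroup of unital completely positive maps. Passing to the limit in $P_t^XO=O+\int_0^tP_s^X\sum_{x\in X}L_xO\,ds$ gives $\frac d{dt}P_tO=P_tLO$ for local $O$. ∎
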